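\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\uhp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}^{\infty}_p}
\newcommand{\IC}{\mathrm{IC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Admissible numerators of stable polynomials by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a polynomial without zeros in a product of upper half-planes.
Bickel, Knese, Pascoe, and Sola determined the numerators $q$ for which
$q/p$ stays bounded near a smooth, isolated real zero of $p$.
We give a shorter proof of their two theorems. Their local analysis of $p$
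at complex points is replaced by Lagrange interpolation on a line, which
shows that a polynomial dominated by $p$ at real points is also dominated
by $p$ in the half-planes. A separate argument extends this principle to
analytic germs, with no smoothness or isolation hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Write $\uhp=\{t\in\C:\Im t>0\}$. A polynomial $p\in\C[w_1,\dots,w_n]$ is
called \emph{stable} if it has no zeros in $\uhp^n$; see \cite{wag} for a
survey. A stable polynomial may still vanish at a point of $\R^n$, which we
take to be $0$. The \emph{admissible numerator problem} asks which $q$ make
$q/p$ bounded in $\uhp^n$ near that point. After a Cayley transform in each
variable, this is the local question of which rational functions are
bounded on the polydisk.

In two variables the problem was solved by Bickel, Knese, Pascoe, and Sola
\cite{BKPS} and Koll\'ar \cite{Kollar}, and Knese \cite{Knese} later gave
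another proof. In any number of variables, the case of a smooth and isolated
real zero was settled in \cite{BKPS2}. A parallel theory for the ball
was begun in \cite{KPS}. The purpose of this note is to simplify the proofs
of the two main theorems of \cite{BKPS2}.

We write $\C\{w\}$ and $\R\{w\}$ for the rings of convergent power series at
$0$. All estimates are local: ``$f\lesssim g$ on $E$'' means that $f\le Cg$
at all points of $E$ close enough to $0$, for some constant $C$, and
$f\asymp g$ means that $f\lesssim g$ and $g\lesssim f$. The admissible
numerators form the ideal
\[
\I=\{q\in\C\{w\}: |q|\lesssim |p| \text{ on } \uhp^n\}.
\]

Let $n=d+1$ and $w=(x,z)$ with $x=(x_1,\dots,x_d)$. If $p(0)=0$ and
$\frac{\partial p}{\partial z}(0)\ne0$, Weierstrass preparation gives
\begin{equation}\label{pfac}
p(x,z)=U(x,z)\,(z+\phi(x)),\qquad U(0)\ne0,\quad \phi(0)=0,
\end{equation}
with $U\in\C\{x,z\}$ and $\phi\in\C\{x\}$. Throughout, we split the
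coefficients of $\phi$ into real and imaginary parts:
\[
\phi=A+iB,\qquad A,B\in\R\{x\}.
\]
The ideal generated by the monomials of degree $K$ in $x$ is denoted by
$(x)^K$.

\begin{theorem}[{\cite[Theorem 1.4]{BKPS2}}]\label{thm:definite}
Let $p\in\C[x_1,\dots,x_d,z]$ be stable, with $p(0)=0$ and
$\frac{\partial p}{\partial z}(0)\ne0$. Suppose that $B\not\equiv0$ and that
the lowest homogeneous term of $B$ is positive definite on $\R^d$. Let $2L$
be the (necessarily even) degree of this term, and let $H\in\R[x]$ be the sum
of the terms of $\phi$ of degree less than $2L$. Then
\[
\I=(z+H(x),\,(x)^{2L}).
\]
\end{theorem}

\begin{example}[{\cite[Example 1.5]{BKPS2}}]
The half-plane form of $3-z_1-z_2-z_3$ is
\[
p(x,y,z)=x+y+z-2i(xy+xz+yz)-3xyz.
\]
Its function $\phi$ begins $x+y+2i(x^2+xy+y^2)+\cdots$, so $L=1$ and
$\I=(x+y+z,\,x^2,\,xy,\,y^2)$. $\diamond$
\end{example}

The second theorem drops the definiteness assumption. For $g\in\R\{x\}$ that
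is non-negative on $\R^d$ near $0$, put
\[
\IC(g)=\{f\in\C\{x\}: |f|\lesssim g \text{ on } \R^d\}.
\]

\begin{theorem}[{\cite[Theorem 1.10]{BKPS2}}]\label{thm:isolated}
Let $p\in\C[x_1,\dots,x_d,z]$ be stable, with
$\frac{\partial p}{\partial z}(0)\ne0$, and suppose that $0$ is an isolated
point of the zero set of $p$ in $\R^{d+1}$. Then there are polynomials
$g,H\in\R[x]$ such that
\[
\I=(z+H(x),\,\IC(g)).
\]
\end{theorem}

In both theorems the work lies in showing that the listed generators are
admissible, since this is an estimate at complex points. The only earlier
proof known to us is that of \cite{BKPS2}, which proceeds as follows.
A lemma on one-variable germs that map $\uhp$ into $\overline{\uhp}$ yields a
structure theorem for $\phi$ (Lemma 3.1 and Proposition 1.2 there). This
implies that every component of $\nabla\phi(0)$ is positive (Remark 3.2).
Positivity and Taylor expansions of $A$ and $B$ give a lower bound for
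$\Im(\phi(x))$ on $\uhp^d$ (Proposition 3.3), from which the generators are
estimated (Proposition 3.4). We replace this whole chain by one statement,
in which $\phi$ does not appear.

\begin{lemma}\label{lem:transfer}
Let $p,q\in\C[w_1,\dots,w_n]$ with $p$ stable. If $|q|\lesssim|p|$ on $\R^n$,
then $|q|\lesssim|p|$ on $\uhp^n$.
\end{lemma}

The proof uses only Lagrange interpolation and the factorization of a
one-variable polynomial. The value $q(u+iv)$ is a fixed linear combination
of the values of $q$ at the real points $u,\,u+v,\,u+2v,\dots$, and stability
prevents $p$ from being much larger at those points than at $u+iv$.
Given the lemma, both theorems are read off from the size of $p$ on
$\R^{d+1}$.

The lemma does use that $p$ and $q$ are polynomials, whereas
\cite[Proposition 3.4]{BKPS2} applies to germs. At the price of invoking the
curve selection lemma, we can remove this restriction. The next two results
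are not used in the proofs of Theorems \ref{thm:definite} and
\ref{thm:isolated}.

\begin{theorem}\label{thm:germs}
If $p\in\C\{w_1,\dots,w_n\}$ has no zeros in $\uhp^n$ near $0$, then
\[
\I=\{q\in\C\{w\}:|q|\lesssim|p| \text{ on } \R^n\}.
\]
\end{theorem}

\begin{corollary}\label{cor:smooth}
If $p\in\C\{x_1,\dots,x_d,z\}$ has no zeros in $\uhp^{d+1}$ near $0$,
$p(0)=0$, and $\frac{\partial p}{\partial z}(0)\ne0$, then
$\I=(z+A(x),\,\IC(B))$.
\end{corollary}

This formula is obtained in \cite[Proposition 3.4]{BKPS2} when all components
of $\nabla\phi(0)$ are positive.

\begin{remark}[Sources]
The reduction to real points has precedents. A global version on the polydisk
follows from Hardy space theory \cite[Remark 1.1]{BKPS2}. Local versions
are contained in \cite[Theorem 6]{Kollar}, for isolated zeros in two
variables, and in \cite[Proposition 3.4]{BKPS2}. We do not know of an earlier
statement of Lemma \ref{lem:transfer} or Theorem \ref{thm:germs} in general.

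The individual tools are classical. Restricting to the lines $u+tv$ is the
standard test for stability \cite{wag}. Comparing values one root at a time is
familiar from the theory of hyperbolic polynomials
\cite[Chapter XII]{Hor} and from cyclicity problems on the polydisk
(cf.\ \cite{NGN}). Interpolation at real nodes is used, in a different way,
in \cite{Knese}. The proof of Theorem \ref{thm:germs} combines testing on
arcs, as in \cite{Kollar}, with the rescaling argument which shows that the
lowest homogeneous term of a stable polynomial is stable
(cf.\ \cite{ABG,BKPS}).

Two steps of \cite{BKPS2} are kept, and written out in full. One is the
substitution that proves the easy inclusion in each theorem. The other is the
choice of $g$ and $H$ in Theorem \ref{thm:isolated} by means of the
\L ojasiewicz inequality, whose use is credited there to Koll\'ar.
\end{remark}

Section \ref{sec:example} shows Lemma \ref{lem:transfer} at work on an
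example. Section \ref{sec:one} proves the lemma and Theorems
\ref{thm:definite} and \ref{thm:isolated}. Section \ref{sec:two} proves
Theorem \ref{thm:germs} and its corollary.

\section{An example with a line of real zeros}\label{sec:example}

The following computation takes place entirely on $\R^3$. In it
$\nabla\phi(0)$ has a zero component, so the estimates of \cite{BKPS2} do not
apply.

\begin{example}
Let
\[
p(x,y,z)=x+z-ixz-xyz.
\]
On $\uhp^3$ the quotient $p/(xz)=1/z+1/x-i-y$ has negative imaginary part, so
$p$ is stable. It vanishes on the $y$-axis, and $\phi=x/(1-ix-xy)$ has
gradient $(1,0)$ at the origin. Taking real and imaginary parts, and using
$x^2=x(x+z)-xz$, we find that on $\R^3$
\[
|p|\asymp|x+z-xyz|+|xz|\asymp|x+z|+|xz|\asymp|x+z|+x^2.
\]
By Lemma \ref{lem:transfer}, both $x+z$ and $x^2$ are admissible. Conversely,
if $q$ is admissible, then $|q(x,y,-x)|\lesssim x^2$ on $\R^2$ by continuity.
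So $q(x,y,-x)$ is divisible by $x^2$, while $q(x,y,z)-q(x,y,-x)$ is divisible
by $x+z$. Hence $\I=(x+z,\,x^2)$. $\diamond$
\end{example}

\section{Proofs, part I: interpolation and the two main theorems}
\label{sec:one}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Let $N$ bound the degrees of $p$ and $q$. Fix $u+iv\in\uhp^n$, where
$u\in\R^n$ and $v\in(0,\infty)^n$. Lagrange interpolation of
$t\mapsto q(u+tv)$ at $t=0,1,\dots,N$ gives
\begin{equation}\label{lagrange}
q(u+iv)=\sum_{k=0}^{N}c_k\,q(u+kv),
\end{equation}
where the constants $c_k=\prod_{j\ne k}\frac{i-j}{k-j}$ depend only on $k$
and $N$.

By stability, $t\mapsto p(u+tv)$ has no zeros in $\uhp$. Each of its roots
$\rho$ therefore satisfies $|i-\rho|\ge1$, and so
$|k-\rho|\le|k-i|+|i-\rho|\le(k+2)|i-\rho|$. Multiplying over the roots,
\begin{equation}\label{roots}
|p(u+kv)|\le(k+2)^N|p(u+iv)|,\qquad k=0,\dots,N.
\end{equation}

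The points $u+kv$ are real and have norm at most $(N+1)|u+iv|$. Thus, for
$u+iv$ near $0$, \eqref{lagrange}, the hypothesis, and \eqref{roots} give
\[
|q(u+iv)|\lesssim\sum_{k=0}^N|q(u+kv)|\lesssim\sum_{k=0}^N|p(u+kv)|
\lesssim|p(u+iv)|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:definite}]
On $\R^d$ we have $B\asymp|x|^{2L}$ and $|A-H|\lesssim|x|^{2L}$. So by
\eqref{pfac},
\begin{equation}\label{real1}
|p|\asymp|z+A(x)|+|B(x)|\asymp|z+H(x)|+|x|^{2L}\quad\text{on }\R^{d+1}.
\end{equation}
By Lemma \ref{lem:transfer}, the polynomials $z+H(x)$ and $x^\alpha$,
$|\alpha|=2L$, belong to $\I$.

Conversely, let $q\in\I$. By continuity, $|q|\lesssim|p|$ on $\R^{d+1}$.
Expanding $q$ in the coordinates $x$ and $z+H(x)$, write
\begin{equation}\label{division}
q(x,z)=r(x)+(z+H(x))\,q_1(x,z),\qquad r(x)=q(x,-H(x)).
\end{equation}
Setting $z=-H(x)$ in \eqref{real1} gives $|r|\lesssim|x|^{2L}$ on $\R^d$.
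Hence $r$ has no terms of degree less than $2L$, that is, $r\in(x)^{2L}$.
\end{proof}

For the second theorem we use, as does \cite{BKPS2}, the \L ojasiewicz
inequality \cite{Loj}, \cite[Section 6]{BM}: \emph{if $f\in\R\{x\}$ has an
isolated zero at $0\in\R^d$, then $|f|\gtrsim|x|^K$ on $\R^d$ for some
positive integer $K$.}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
For small $x\in\uhp^d$ the zero $(x,-\phi(x))$ of $p$ cannot lie in
$\uhp^{d+1}$, so $\Im(\phi(x))\ge0$. By continuity, $B\ge0$ on $\R^d$ near
$0$. If $B(x)=0$ for a small real $x$, then $(x,-A(x))$ is a real zero of $p$,
so $x=0$. Thus $B\gtrsim|x|^K$ on $\R^d$ for some $K$.

Let $H$ be the sum of the terms of $A$ of degree less than $K$, and let $g$ be
the sum of the terms of $B$ of degree at most $K$. On $\R^d$ we have
$|B-g|\lesssim|x|^{K+1}$, so $g\asymp B\gtrsim|x|^K\gtrsim|A-H|$. Hence
\begin{equation}\label{real2}
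|p|\asymp|z+A(x)|+B(x)\asymp|z+H(x)|+g(x)\quad\text{on }\R^{d+1}.
\end{equation}
The ideal $\IC(g)$ contains $(x)^K$, and every power series is a polynomial
modulo $(x)^K$. So $\IC(g)$ is generated by polynomials. By \eqref{real2} and
Lemma \ref{lem:transfer}, these polynomials and $z+H(x)$ belong to $\I$.

Conversely, if $q\in\I$, decompose it as in \eqref{division}. Setting
$z=-H(x)$ in \eqref{real2} gives $|r|\lesssim g$ on $\R^d$, that is,
$r\in\IC(g)$.
\end{proof}

This completes the proofs of the two theorems of \cite{BKPS2}.

\section{Proofs, part II: arbitrary boundary zeros}\label{sec:two}

For germs we use the same lines $u+tv$, but let $u+iv$ move along an arc. The
arc is supplied by the curve selection lemma for semianalytic sets \cite{Loj}
(see \cite[Section 3]{Milnor} for the polynomial case): \emph{if
$S\subset\R^M$ is defined near $0$ by finitely many strict real-analytic
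inequalities and $0\in\overline S$, then there is a real-analytic map
$\gamma:(-\delta,\delta)\to\R^M$ with $\gamma(0)=0$ and $\gamma(s)\in S$ for
$0<s<\delta$.}

\begin{proof}[Proof of Theorem \ref{thm:germs}]
Every $q\in\I$ satisfies $|q|\lesssim|p|$ on $\R^n$, by continuity. Suppose
that $q$ satisfies this bound but $q\notin\I$. Then $0$ is in the closure of
\[
S=\{(w,\lambda)\in\uhp^n\times(0,\infty):
w\text{ near }0,\ |p(w)|^2<\lambda|q(w)|^2\}.
\]
Curve selection gives real-analytic $u(s),v(s)\in\R^n$, vanishing at $s=0$,
such that $w(s)=u(s)+iv(s)$ lies in $\uhp^n$ for small $s>0$ and
$|q(w(s))/p(w(s))|\to\infty$ as $s\searrow0$.

The functions $p(u(s)+tv(s))$ and $q(u(s)+tv(s))$ are holomorphic in $(s,t)$
for $|s|$ small and $|t|<2$. Neither vanishes identically, as we see by taking
$t=i$. Expanding in powers of $s$,
\[
p(u(s)+tv(s))=s^a\bigl(P(t)+O(s)\bigr),\qquad
q(u(s)+tv(s))=s^b\bigl(Q(t)+O(s)\bigr),
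\]
where $P,Q\not\equiv0$ are holomorphic in $|t|<2$ and the errors are locally
uniform in $t$.

Choose $t_0\in(-2,2)$ with $Q(t_0)\ne0$. The bound $|q|\lesssim|p|$ at the real
points $u(s)+t_0v(s)$ forces $b\ge a$. Next, for small $s>0$ the function
$t\mapsto p(u(s)+tv(s))$ has no zeros in the half-disk
$\{t\in\uhp:|t|<2\}$. By Hurwitz's theorem, neither does $P$, so $P(i)\ne0$.
Taking $t=i$ now gives $|q(w(s))/p(w(s))|\lesssim s^{b-a}\le1$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
As in the proof of Theorem \ref{thm:isolated}, $B\ge0$ on $\R^d$ near $0$, so
$|p|\asymp|z+A(x)|+B(x)$ on $\R^{d+1}$. By Theorem \ref{thm:germs}, $\I$
contains $z+A(x)$ and $\IC(B)$. Conversely, any $q\in\I$ is congruent modulo
$z+A(x)$ to $r(x)=q(x,-A(x))$, and $|r|\lesssim B$ on $\R^d$.
\end{proof}

\end{document}
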